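\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[top=35truemm,bottom=35truemm,left=30truemm,right=30truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\ub}[1]{\underline{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{On highest derivatives and a Clifford algebra}
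\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Atobe's formula for highest derivatives,
which supplies the last step of Jantzen's algorithm
for $p$-adic symplectic and split odd special orthogonal groups.
Standard modules are written as monomials in the tensor square of a Clifford algebra,
where taking derivatives becomes a derivation.
The formula then comes from one commutation relation.
\end{abstract}

\tableofcontents

\section{Introduction}
Derivatives allow one to study an irreducible representation of a $p$-adic classical group
by removing one supercuspidal factor at a time.
Let $G_N$ denote either $\Sp_{2N}(F)$ for all $N$, or the split group $\SO_{2N+1}(F)$ for all $N$.
Let $\rho$ be a self-dual irreducible supercuspidal representation of $\GL_d(F)$.

\begin{defi}
Let $\pi$ be a representation of $G_N$ of finite length, and let $y > 0$.
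Collect the terms $\rho|\cdot|^y \boxtimes \sigma$
in the semisimplified Jacquet module of $\pi$ for the Levi subgroup $\GL_d(F) \times G_{N-d}$,
and let $D_y(\pi)$ be the sum of these $\sigma$.
The \textbf{$k$-th derivative} of $\pi$ is $D_y^{(k)}(\pi) = \frac{1}{k!}(D_y)^k(\pi)$.
The last nonzero one is the \textbf{highest derivative}, and its index $k$ is the \textbf{order} of $\pi$.
\end{defi}

Jantzen \cite[\S 3.3]{J3} reduced the computation of highest derivatives
to that of $D_x^{(k)}(\pi)$ for
\begin{equation}\label{family}
\pi = L\left((\rho|\cdot|^{-x})^a, \Delta_\rho[x-1,-x]^b; T\right)
\end{equation}
with $T$ tempered, and he settled the case $x = 1/2$.
The case $x \geq 1$ is the main theorem of Atobe's paper \cite[Theorem 4.1]{At2}.
The explicit descriptions of the Aubert duality
by Atobe--M{\'i}nguez \cite{AM} and Lanard--M{\'i}nguez \cite{LM} build on it.
The proof in \cite{At2}, which is the only one we know, has three parts.
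\begin{itemize}
\item
For $a = 0$, the representation is placed in an $A$-packet by means of irreducibility results.
Its derivative is then found from M{\oe}glin's construction, Xu's bound \cite[Proposition 8.3]{X2},
and Xu's change of order formula \cite[Theorem 6.1]{X3}.
\item
For $a > 0$ and $x > 1$, three successive highest derivatives are computed
by Jantzen's algorithm, in eight separate cases.
\item
For $a > 0$ and $x = 1$, a different argument is used,
with further $A$-packets and another irreducibility theorem.
\end{itemize}
\vskip 10pt

We replace these three parts by one calculation.
Write $p_\pm$ and $q_\pm$ for the summands $\rho \boxtimes S_{2x+1}$ and $\rho \boxtimes S_{2x-1}$
of the parameter of $T$, marked with their signs,
and write $X$ and $Y$ for $\rho|\cdot|^{-x}$ and $\Delta_\rho[x-1,-x]$.
We let these symbols multiply in a non-commutative algebra, in such a way that
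$D_x$ becomes a derivation $\partial$ with $\partial p_\pm = q_\pm$, $\partial q_\pm = 0$ and $\partial X = 1$.
The elements
\[
h_+ = Y - p_+q_+ - p_-q_-, \qquad h_- = p_+q_- + p_-q_+, \qquad Xq_\pm - p_\pm
\]
are killed by $\partial$, and $q_\epsilon h_\alpha = h_{-\alpha} q_{-\epsilon}$.
To each $\pi$ in \eqref{family} we attach a product of such elements and of $X$, $p_\pm$, $q_\pm$,
whose leading term is $\pi$.
Its highest derivative can be read off,
and a triangularity argument transfers the answer to $\pi$.

For instance, a tempered representation with four copies of $\rho \boxtimes S_{2x+1}$ of sign $+$
and one copy of $\rho \boxtimes S_{2x-1}$ of sign $-$ corresponds to $p_+^4q_- = p_+^3h_-$.
It has order $3$, and its highest derivative is $q_+^3h_- = h_+q_-^3$, with leading term $Yq_-^3$.

Apart from general facts on induced representations,
the formula for the derivative needs only Theorem \ref{temp},
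an earlier result on tempered representations which is also an input of \cite{At2}.
It needs no non-tempered $A$-packet,
and neither $a = 0$ nor $x = 1$ is a special case.
Atobe's theorem also specifies certain $A$-packets and M{\oe}glin parameters.
We obtain these assertions by carrying out M{\oe}glin's construction in the same algebra.
No result of \cite{At2} or \cite{X3} is used.
\vskip 10pt

Several ideas are borrowed.
The statement, and the coordinates in which we express it, are Atobe's.
Calculating Jacquet modules in a polynomial ring of standard modules goes back to Zelevinsky \cite{Z}.
Our two Clifford algebras imitate the two factors of an endoscopic group,
following the use of endoscopy for Jacquet modules by M{\oe}glin and Xu \cite{X1}.
The elements $h_\pm$ are the simplest instance of M{\oe}glin's recursive formula \cite{Moe1}
(compare also \cite{At3}),
and their commutation relation reflects the case of Xu's change of order formula that is used in \cite{At2}.
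The triangularity argument is in the spirit of the perfect bases of Berenstein--Kazhdan \cite{BK}.
We have not found the Clifford algebra description in the literature.
\vskip 10pt

In \S \ref{s.ind}, we collect facts on induced representations
and show that the family \eqref{family} is closed under passing to composition factors of standard modules.
The results we quote on tempered representations and $A$-packets are stated in \S \ref{s.packets}.
The main theorem is formulated in \S \ref{s.main} and proven in \S \ref{s.proof}.

\subsection*{Notation}
The field $F$ is $p$-adic, with Weil group $W_F$.
Supercuspidal representations of general linear groups are identified with irreducible representations of $W_F$,
and $S_a$ is the irreducible $a$-dimensional representation of $\SL_2(\C)$.
An irreducible summand of a parameter is \textbf{of good parity}
if it is self-dual of the same type as the dual group of $G_N$.
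Throughout, we fix $x \in (1/2)\Z$ with $x \geq 1$ such that $\rho \boxtimes S_{2x+1}$ is of good parity, and we put
\[
I = \{ y \in x + \Z \;|\; y \geq 0\}.
\]
Normalized parabolic induction is denoted by $\times$ and $\rtimes$.
We let $\RR(G)$ be the direct sum of the Grothendieck groups
of finite length representations of the groups $G_N$, tensored with $\Q$.
The symbol $\ind{y=z}$ is $1$ if $y = z$ and $0$ otherwise.
Pairs of integers are ordered lexicographically.

\section{Induced representations and Jacquet modules}\label{s.ind}

\subsection{Standard modules}
For a unitary supercuspidal $\rho'$ and real numbers $u, v$ with $u-v \in \Z_{\geq 0}$,
let $\Delta_{\rho'}[u,v]$ be the irreducible subrepresentation of
$\rho'|\cdot|^u \times \rho'|\cdot|^{u-1} \times \dots \times \rho'|\cdot|^v$.
We call it a \textbf{segment} with \textbf{center} $(u+v)/2$. Empty segments are omitted.
If the centers of $\Delta_1, \dots, \Delta_r$ are non-decreasing,
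$L(\Delta_1, \dots, \Delta_r)$ is the unique irreducible subrepresentation of $\Delta_1 \times \dots \times \Delta_r$.
If they are moreover negative and $T$ is irreducible and tempered,
$L(\Delta_1, \dots, \Delta_r; T)$ is the unique irreducible subrepresentation
of the standard module $\Delta_1 \times \dots \times \Delta_r \rtimes T$.
Its \textbf{exponent} is the non-increasing sequence in $\R^N$
in which the absolute value of the center of $\Delta_i$ is repeated $\deg \Delta_i$ times, completed by zeros.
We use the following standard facts.
\begin{enumerate}
\item[(F1)]
Every composition factor of a product of segments is of the form $L(\Delta_1', \dots, \Delta_s')$,
where the $\Delta'_i$ arise from the given segments
by repeatedly replacing two linked segments with their union and intersection
(\cite[Theorem 7.1]{Z}, combined with the involution of \cite{Au}).
\item[(F2)]
The Langlands subrepresentation occurs once in its standard module.
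All other composition factors have strictly smaller exponent in the dominance order,
hence also in the lexicographic order (\cite[XI.2.13]{BW}).
\item[(F3)]
We have $\tau \rtimes \pi = \tau^\vee \rtimes \pi$ in $\RR(G)$.
If $\mu^*(\pi)$ is the sum of the semisimplified Jacquet modules of $\pi$
for the Levi subgroups $\GL_k(F) \times G_{N-k}$, $0 \leq k \leq N$, then Tadi{\'c}'s formula \cite{T} says that
$\mu^*(\Delta_{\rho'}[u,v] \rtimes \pi)$ equals
\[
\sum_{\substack{i,j \geq 0 \\ i+j \leq u-v+1}}
\Big( \big(\Delta_{\rho'}[u,u-i+1] \times \Delta_{\rho'^\vee}[-v,-v-j+1]\big)
\otimes \Delta_{\rho'}[u-i,v+j] \Big) \rtimes \mu^*(\pi).
\]
\end{enumerate}

\subsection{Highest derivatives}
By (F3), the operator $D_y$ commutes with $\Delta_{\rho'}[u,v] \rtimes (\cdot)$ for $\rho' \not\cong \rho$, and
\begin{equation}\label{leibniz}
D_y(\Delta_\rho[u,v] \rtimes \pi)
= \Delta_\rho[u,v] \rtimes D_y(\pi)
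+ \ind{y=u}\, \Delta_\rho[u-1,v] \rtimes \pi
+ \ind{y=-v}\, \Delta_\rho[u,v+1] \rtimes \pi.
\end{equation}
The first part of the next lemma is \cite[Lemma 3.1.3]{J1}.

\begin{lem}\label{highest}
Let $y > 0$.
\begin{enumerate}
\item
If $\pi$ is irreducible of order $k$, then $D_y^{(k)}(\pi)$ is irreducible,
and $\pi$ is determined by $k$ and $D_y^{(k)}(\pi)$.
\item
If $M \in \RR(G)$ satisfies $D_y^{(k+1)}(M) = 0$,
then every irreducible representation occurring in $M$ has order at most $k$.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite[Lemma 5.3]{X1}, we have $\pi \hookrightarrow (\rho|\cdot|^y)^k \rtimes \sigma$
for an irreducible constituent $\sigma$ of $D_y^{(k)}(\pi)$.
As $D_y(\sigma) = 0$, the $k$-th derivative of this induced representation is $\sigma$ by \eqref{leibniz}.
Hence $D_y^{(k)}(\pi) = \sigma$, and $\pi$ is the only composition factor with nonzero $k$-th derivative.
This proves (1).
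For (2), let $k_0$ be the largest order occurring in $M$.
By (1), the terms of order $k_0$ have distinct irreducible $k_0$-th derivatives.
So $D_y^{(k_0)}(M) \not= 0$, and $k_0 \leq k$.
\end{proof}

\subsection{A closed family}
Let $\FF$ be the set of representations \eqref{family},
where $a, b \geq 0$ and $T$ is any irreducible tempered representation.
For $\pi$ as in \eqref{family}, put $\hgt(\pi) = (a,b)$.

\begin{lem}\label{closed}
Let $S$ be the standard module of $\pi \in \FF$.
Then $S - \pi$ is a sum of elements $\sigma \in \FF$ with $\hgt(\sigma) < \hgt(\pi)$.
\end{lem}
\begin{proof}
Let $\Sigma$ consist of $\Delta_\rho[-x,-x]$, $\Delta_\rho[x-1,-x]$, and all segments with non-negative center.
We claim that $\Sigma$ is closed under unions and intersections of linked segments.
Let $[u,v]$ and $[u',v']$ in $\Sigma$ be linked, with $u > u'$ and $v > v'$.
If $u'+v' \geq -1$, then $[u,v']$ and $[u',v]$ have non-negative center.
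Otherwise $[u',v'] = [-x,-x]$. Then $v = -x+1$, so $u \geq x-1$.
The union $[u,-x]$ lies in $\Sigma$, and the intersection is empty.

Suppose that $L(\Delta_1, \dots, \Delta_r) \otimes T'$ occurs in $\mu^*(T)$.
Then $\Delta_1 \otimes T''$ occurs in $\mu^*(T)$ for some $T''$.
By Casselman's criterion, $\Delta_1$ has non-negative center, and hence so do all $\Delta_i$.
The segments which $\rho|\cdot|^{-x}$ and $\Delta_\rho[x-1,-x]$ contribute to the first tensor factor in (F3)
have the form $\Delta_\rho[x-1,v]$ with $v \geq -x$, or $\Delta_\rho[x,v]$ with $v > -x$, or $\Delta_\rho[-x,-x]$.
They also lie in $\Sigma$.
By (F1) and the claim, the first factor of every irreducible term of $\mu^*(S)$ has all its segments in $\Sigma$.

Now let $\sigma = L(\Delta_1, \dots, \Delta_r; T')$ be a composition factor of $S$.
Since $\sigma \hookrightarrow L(\Delta_1, \dots, \Delta_r) \rtimes T'$,
the term $L(\Delta_1, \dots, \Delta_r) \otimes T'$ occurs in $\mu^*(S)$.
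Thus the $\Delta_i$ lie in $\Sigma$ and have negative center, which means that $\sigma \in \FF$.
Finally, the exponent of \eqref{family} consists of $ad$ entries $x$, then $2xbd$ entries $1/2$, then zeros.
As $x > 1/2$, the assertion on $\hgt(\sigma)$ follows from (F2).
\end{proof}

\section{Tempered representations and $A$-packets}\label{s.packets}

\subsection{Tempered representations}
A \textbf{signed parameter} $\xi = (\phi, \eta)$ is a tempered representation $\phi$ of $W_F \times \SL_2(\C)$
with a sign attached to each irreducible summand of good parity, counted with multiplicity.
Suppose that $\phi$ is a parameter for some $G_N$, that isomorphic summands have equal signs,
and that the product of all signs is $1$.
Then Arthur \cite{Ar} attaches to $\xi$ an irreducible tempered representation $\pi(\xi) = \pi(\phi,\eta)$,
and each one arises exactly once. (A Whittaker datum is fixed.)
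For all other $\xi$, we set $\pi(\xi) = 0$.
For $y \in I$, let $s_y^\epsilon$ denote the summand $\rho \boxtimes S_{2y+1}$ with the sign $\epsilon$.

\begin{thm}[Arthur, Atobe]\label{temp}
Let $y \in I$, and let $\xi$ be a signed parameter.
\begin{enumerate}
\item
$\Delta_\rho[y,-y] \rtimes \pi(\xi) = \pi(\xi + 2s_y^+) + \pi(\xi + 2s_y^-)$.
\item
If $y \geq 1$ and $\xi$ does not contain $\rho \boxtimes S_{2y+1}$, then
\begin{align*}
D_y\, \pi(\xi) &= 0, \\
D_y\, \pi(\xi + s_y^\epsilon) &= \pi(\xi + s_{y-1}^\epsilon), \\
D_y\, \pi(\xi + 2s_y^\epsilon) &= \Delta_\rho[y-1,-y] \rtimes \pi(\xi)
+ \pi(\xi + s_y^\epsilon + s_{y-1}^\epsilon) - \pi(\xi + s_y^{-\epsilon} + s_{y-1}^{-\epsilon}).
\end{align*}
\end{enumerate}
\end{thm}

Part (1) is contained in \cite[Theorem 2.2.1, Proposition 2.4.3]{Ar}.
Part (2) is \cite[Lemma 4.1, Theorem 4.2]{At1} when all summands are of good parity.
In general, $\pi(\xi)$ is irreducibly induced from the good parity part
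by segments $\Delta_{\rho'}[z,-z]$ with $\rho' \boxtimes S_{2z+1}$ not of good parity.
This induction commutes with $D_y$ by (F3), so (2) holds for all $\xi$.

\subsection{M{\oe}glin's parameters}\label{s.moe}
This subsection is needed only for the assertions about $A$-packets.
Consider an $A$-parameter of good parity
\[
\psi = \phi_0 + \sum_{i=1}^r \rho \boxtimes S_{a_i} \boxtimes S_{b_i},
\qquad b_i \in \{1,2\}, \quad a_i \geq b_i,
\]
where $\phi_0$ is tempered and contains no $\rho \boxtimes S_a$.
Put $B_i = (a_i-b_i)/2$ and $A_i = B_i+b_i-1$, and assume that $B_1 \leq \dots \leq B_r$.
Choose signs $\eta_0$ on $\phi_0$, equal on isomorphic summands, and write $\xi_0 = (\phi_0,\eta_0)$.
Choose also integers $0 \leq l_i \leq b_i/2$ and signs $\eta_i$
such that $\prod_i (-1)^{[b_i/2]+l_i}\eta_i^{b_i}$ is the product of the signs of $\xi_0$.
M{\oe}glin defines a representation $\pi(\psi, \ub{l}, \ub{\eta}, \eta_0)$,
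which does not depend on $\eta_i$ when $l_i = 1$.
Call $\psi$ \textbf{separated} if $\phi_0$ is multiplicity-free and $A_i < B_{i+1}$ for all $i$.
We quote three facts from \cite{Moe1, Moe2}; see \cite[\S\S 7--8]{X2} for an exposition.
\begin{enumerate}
\item[(M1)]
If $\psi$ is separated and all $l_i$ are zero, then
\[
\pi(\psi, \ub{l}, \ub{\eta}, \eta_0)
= \pi\Big(\xi_0 + \sum_{b_i=1} s_{B_i}^{\eta_i} + \sum_{b_i=2} (s_{A_i}^{-\eta_i} + s_{B_i}^{\eta_i})\Big).
\]
\item[(M2)]
If $\psi$ is separated and $l_j = b_j-1$ for all $j$, then for each $i$ with $b_i = 2$,
\[
\pi(\psi, \ub{l}, \ub{\eta}, \eta_0) = \Delta_\rho[B_i,-A_i] \rtimes \pi^0 - \pi^+ - \pi^-
\quad \text{in } \RR(G).
\]
Here $\pi^0$ is M{\oe}glin's representation for the data with the $i$-th summand deleted,
and $\pi^\epsilon$ is the one with this summand replaced by $s_{A_i}^\epsilon + s_{B_i}^\epsilon$.
This is the case $A = B+1$ of the recursive definition \cite[Definition 7.1]{X2}.
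\item[(M3)]
In general, raise each $(A_i,B_i)$ by an integer $T_i \geq 0$, and raise the summands of $\phi_0$ likewise,
so as to get a separated parameter $\psi_\gg$.
Then $\pi(\psi, \ub{l}, \ub{\eta}, \eta_0)$ is obtained by lowering $\pi(\psi_\gg, \ub{l}, \ub{\eta}, \eta_0)$.
Namely, for $i = 1, \dots, r$ in turn, and for $y = B_i+T_i, \dots, B_i+1$ in turn,
one applies $D_y$ if $b_i = 1$, and $D_{y+1} \circ D_y$ if $b_i = 2$.
The summands of $\phi_0$ are lowered in the same way, with the operators for their own supercuspidals.
The result is zero or an irreducible member of the $A$-packet $\Pi_\psi$.
\end{enumerate}

\section{The formula for the highest derivative}\label{s.main}
Let $\pi = L((\rho|\cdot|^{-x})^a, \Delta_\rho[x-1,-x]^b; \pi(\phi,\eta)) \in \FF$,
and let $m_{2x\pm1}$ be the multiplicity of $\rho \boxtimes S_{2x\pm1}$ in $\phi$.
Put $t = 1$ if
\[
m_{2x+1}m_{2x-1} \not= 0
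\quad\text{and}\quad
\eta(\rho \boxtimes S_{2x+1})\,\eta(\rho \boxtimes S_{2x-1}) = (-1)^{b+1},
\]
and put $t = 0$ otherwise. Set
\[
c = b+t, \qquad m = m_{2x+1}-t, \qquad n = m_{2x-1}-t.
\]
By the choice of $t$, there is a sign $\delta$ such that
all copies of $\rho \boxtimes S_{2x-1}$ have sign $\delta$
and all copies of $\rho \boxtimes S_{2x+1}$ have sign $(-1)^c\delta$.
It is unique unless $m = n = t = 0$, in which case we take $\delta = +$.
We write
\[
\pi = \pi[a; c, t, m, n, \delta].
\]
The other summands of $(\phi,\eta)$ never change, so we leave them out of the notation.
Together with them, the six coordinates determine $\pi$.
Put
\[
l = \max\{a-n, 0\}, \qquad
t' = \begin{cases} 1-t & \text{if $m$ is odd and $c > 0$}, \\ t & \text{otherwise}, \end{cases}
\qquad
\pi' = \pi[a-l; c, t', 0, m+n, \delta].
\]
This is again an element of $\FF$.
Indeed, the number of summands $\rho \boxtimes S_{2x\pm1}$ keeps its parity,
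and the product $(-1)^{c(m+t)}\delta^{m+n}$ of their signs is unchanged.
Finally, let $\pi_0 = L(\Delta_\rho[x-1,-x]^b; \pi(\phi,\eta)) = \pi[0; c,t,m,n,\delta]$.

\begin{thm}[{Atobe \cite[Theorem 4.1]{At2}}]\label{main}
Keep the above notation.
\begin{enumerate}
\item
The highest derivative of $\pi$ is
\[
D_x^{(l+m)}(\pi) = \pi'.
\]
It is the unique irreducible subrepresentation of $(\rho|\cdot|^{-x})^{a-l} \rtimes D_x^{(m)}(\pi_0)$.

\item
Suppose that $\phi$ is of good parity. Put
\[
\psi = \phi - t\,(\rho \boxtimes S_{2x+1} + \rho \boxtimes S_{2x-1}) + c\,(\rho \boxtimes S_{2x} \boxtimes S_2),
\]
and write it as in \S \ref{s.moe} with $a_1 \leq \dots \leq a_r$.
Then $\pi_0 = \pi(\psi, \ub{l}, \ub{\eta}, \eta_0) \in \Pi_\psi$ for the following data.
The summands of $\phi_0$ and those with $b_i = 1$ keep their signs from $\eta$.
The $j$-th copy of $\rho \boxtimes S_{2x} \boxtimes S_2$ has $l_i = 1-t$ and $\eta_i = (-1)^{j-1}\delta$.

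\item
In the situation of (2), put $\psi' = \psi - m\,(\rho \boxtimes S_{2x+1}) + m\,(\rho \boxtimes S_{2x-1})$.
Then $D_x^{(m)}(\pi_0) = \pi(\psi', \ub{l'}, \ub{\eta'}, \eta_0) \in \Pi_{\psi'}$ for the following data.
All copies of $\rho \boxtimes S_{2x-1}$ have sign $\delta$,
and the other summands with $b'_i = 1$ keep their signs from $\eta$.
The $j$-th copy of $\rho \boxtimes S_{2x} \boxtimes S_2$ has $l'_i = 1-t'$ and $\eta'_i = (-1)^{j-1}\delta$.
In particular, its entry $l'_i$ agrees with the one in (2) exactly when $m$ is even.
\end{enumerate}
\end{thm}

Unwinding the coordinates of $\pi'$ gives the Langlands data, as in \cite[Corollary 4.2]{At2}.

\begin{cor}
The highest derivative of $\pi$ is
$L((\rho|\cdot|^{-x})^{\min\{a,n\}}, \Delta_\rho[x-1,-x]^{b'}; \pi(\phi',\eta'))$, where
\[
(b', m'_{2x+1}, m'_{2x-1}) =
\begin{cases}
(b+1,\ 0,\ m_{2x-1}+m_{2x+1}-2) & \text{if $m$ is odd and $t = 1$}, \\
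(b-1,\ 1,\ m_{2x-1}+m_{2x+1}+1) & \text{if $m$ is odd, $t = 0$ and $b > 0$}, \\
(b,\ t,\ m_{2x-1}+m_{2x+1}-t) & \text{otherwise}.
\end{cases}
\]
The summands $\rho \boxtimes S_{2x-1}$ and $\rho \boxtimes S_{2x+1}$ of $\phi'$
have signs $\delta$ and $(-1)^c\delta$, respectively, and all other summands are as in $(\phi,\eta)$.
\end{cor}

\begin{rem}
Assertions (1), (2), (3), (4) of \cite[Theorem 4.1]{At2} are contained in our (2), (1), (3), (1), respectively,
and our $n$ is called $m'$ there.
We have corrected two misprints.
The minimum in the definition of $l$ there should be a maximum, as in \cite[Corollary 4.2]{At2}.
Also, the sign given there for the summands with $b'_i = 2$ is that of the first copy;
the later ones alternate, as in \cite[Proposition 3.13]{At2}.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{s.proof}

\subsection{A Clifford algebra}
Let $\ZZ$ be the polynomial ring over $\Q$ in variables $X$ and $\Delta_{yz} = \Delta_{zy}$ for $y,z \in I$.
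Let $\CC$ be the $\ZZ$-algebra with generators $e_y, f_y$ for $y \in I$, and relations
\[
e_ye_z + e_ze_y = 2\Delta_{yz}, \qquad f_yf_z + f_zf_y = 2\Delta_{yz}, \qquad e_yf_z = f_ze_y.
\]
This is the ordinary tensor product over $\ZZ$ of two copies of a Clifford algebra.
So it has a $\ZZ$-basis consisting of the products $\prod_y e_y^{i_y}f_y^{j_y}$ with $i_y, j_y \in \{0,1\}$.
Here and below, such products are finite and are taken in decreasing order of $y$.
The elements $e_{y,\pm} = (e_y \pm f_y)/2$ satisfy
\begin{equation}\label{rel}
e_{y,\epsilon}\,e_{z,-\epsilon} + e_{z,\epsilon}\,e_{y,-\epsilon} = 0,
\qquad
e_{y,\epsilon}\,e_{z,\epsilon} + e_{z,-\epsilon}\,e_{y,-\epsilon} = \Delta_{yz}.
\end{equation}
In particular, $e_{y,\epsilon}\,e_{y,-\epsilon} = 0$ and $e_{y,+}^2 + e_{y,-}^2 = \Delta_{yy}$.
The $\Q[\Delta_{yy}]$-span of $1, e_y, f_y, e_yf_y$ is the ring $\Q[e_y,f_y]/(e_y^2-f_y^2)$,
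which has the $\Q$-basis formed by $1$ and the positive powers of $e_{y,+}$ and of $e_{y,-}$.
Hence the \textbf{standard monomials}
\[
X^a \prod_{y<z} \Delta_{yz}^{b_{yz}} \prod_y e_{y,\epsilon_y}^{\,n_y}
\]
form a $\Q$-basis of $\CC$.
Fix a signed parameter $\xi_0$ containing no $\rho \boxtimes S_{2y+1}$ with $y \in I$.
Define a $\Q$-linear map $\Theta \colon \CC \rightarrow \RR(G)$ by sending the above monomial to
\[
(\rho|\cdot|^{-x})^a \times \bigtimes_{y<z} \Delta_\rho[y,-z]^{b_{yz}}
\rtimes \pi\Big(\xi_0 + \sum_y n_y s_y^{\epsilon_y}\Big).
\]
For $y \in I$ with $y \geq 1$, let $\partial_y$ be the derivation of $\CC$ that lowers the index $y$ to $y-1$:
\begin{gather*}
\partial_y e_z = \ind{y=z}\, e_{y-1}, \qquad
\partial_y f_z = \ind{y=z}\, f_{y-1}, \qquad
\partial_y X = \ind{y=x}, \\
\partial_y \Delta_{zz'} = \ind{y=z}\, \Delta_{y-1,z'} + \ind{y=z'}\, \Delta_{z,y-1}.
\end{gather*}
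These formulas respect the defining relations.

\begin{prop}\label{model}
We have $D_y \circ \Theta = \Theta \circ \partial_y$.
\end{prop}
\begin{proof}
Let $X$ and $\Delta_{zz'}$ act on $\RR(G)$ by induction with $\rho|\cdot|^{-x}$ and $\Delta_\rho[z,-z']$.
By (F3), this makes $\RR(G)$ a $\ZZ$-module.
The map $\Theta$ is $\ZZ$-linear:
for $\Delta_{zz} = e_{z,+}^2 + e_{z,-}^2$ this is Theorem \ref{temp} (1),
and for the other variables it is the definition.
Formula \eqref{leibniz} says that $D_y(gM) = (\partial_y g)M + g\,D_y(M)$ for $g \in \ZZ$ and $M \in \RR(G)$.
It is therefore enough to check the assertion on generators of the $\ZZ$-module $\CC$,
for which we take the monomials $\prod_z e_{z,\epsilon_z}^{\,n_z}$ with all $n_z \leq 2$.

On such a monomial, $\partial_y$ acts only through the factor with index $y$.
By \eqref{rel}, we have $\partial_y 1 = 0$, $\partial_y e_{y,\epsilon} = e_{y-1,\epsilon}$ and
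\[
\partial_y (e_{y,\epsilon}^2)
= e_{y,\epsilon}\,e_{y-1,\epsilon} + e_{y-1,\epsilon}\,e_{y,\epsilon}
= \Delta_{y-1,y} + e_{y,\epsilon}\,e_{y-1,\epsilon} - e_{y,-\epsilon}\,e_{y-1,-\epsilon}.
\]
These are the three formulas of Theorem \ref{temp} (2).
Note that a new factor $e_{y-1,\pm}$ stands next to the old factors with index $y-1$.
If their signs differ, the product vanishes, and so does the corresponding $\pi(\xi)$.
\end{proof}

\subsection{The calculation}
Write $\partial = \partial_x$, $Y = \Delta_{x-1,x}$, $p_\pm = e_{x,\pm}$ and $q_\pm = e_{x-1,\pm}$.
The subalgebra $\BB$ generated by $p_\pm$ and $q_\pm$ is spanned by the standard monomials
in $Y$, $p_\pm$, $q_\pm$. Put
\[
h_+ = Y - p_+q_+ - p_-q_-, \qquad h_- = p_+q_- + p_-q_+.
\]
Since $\partial Y = q_+^2 + q_-^2$ and $q_{\mp}q_\pm = 0$,
the derivation $\partial$ kills $h_+$, $p_+q_-$, $p_-q_+$ and $h_-$.

The element $u = Y - e_xe_{x-1} = \frac{1}{2}(e_{x-1}e_x - e_xe_{x-1})$
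anticommutes with $e_x, e_{x-1}$ and commutes with $f_x, f_{x-1}$.
The reverse holds for $u' = Y - f_xf_{x-1}$.
Thus $v_\gamma u = -uv_{-\gamma}$ and $v_\gamma u' = u'v_{-\gamma}$ for $v \in \{p,q\}$ and any sign $\gamma$.
As $h_\pm = (u' \pm u)/2$, we obtain the key relation
\begin{equation}\label{key}
v_\gamma\, h_\alpha = h_{-\alpha}\, v_{-\gamma}
\qquad (v \in \{p,q\},\ \alpha, \gamma \in \{\pm\}).
\end{equation}

Fix $c \geq 0$ and a sign $\delta$, and put $\epsilon = (-1)^c\delta$.
For $t \in \{0,1\}$ with $t \leq c$, set
\[
H_{c,t} = p_\epsilon^t\, h_+^{c-t}\, q_\delta^t.
\]

\begin{lem}\label{H}
\begin{enumerate}
\item
$\partial H_{c,t} = 0$.
\item
If $c > 0$, then $q_\epsilon H_{c,t} = H_{c,1-t}\, q_\delta$.
\item
$h_+^b - Y^b$ is a combination of standard monomials of $\BB$ of degree less than $b$ in $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $H_{c,0} = h_+^c$, and \eqref{key} gives
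\begin{equation}\label{H1}
H_{c,1} = h_-^{c-1}\, p_{-\delta}\,q_\delta.
\end{equation}
This proves (1).
Adding \eqref{H1} for the two values of $\delta$, we get
$h_-^c = H_{c,1} + p_{-\epsilon}h_+^{c-1}q_{-\delta}$.
The last term is killed by $p_\epsilon$ on the left and by $q_\delta$ on the right.
So for both values of $t$, with $\alpha = (-1)^t$, we have
\[
p_\epsilon H_{c,t} = p_\epsilon h_\alpha^c, \qquad H_{c,t}\,q_\delta = h_\alpha^c\, q_\delta.
\]
Applying $\partial$ to the first equation and then using \eqref{key}, we find that
$q_\epsilon H_{c,t} = q_\epsilon h_\alpha^c = h_{-\alpha}^c q_\delta = H_{c,1-t}\,q_\delta$.
This is (2).

For (3), grade $\BB$ by $\deg p_\pm = \deg q_\pm = 1$ and $\deg Y = 2$.
The left ideal $\BB q_+ + \BB q_-$ is spanned by the standard monomials containing $q_+$ or $q_-$.
It contains $h_+ - Y$, and hence $h_+^b - Y^b$, because $Y$ is central.
Such a monomial of degree $2b$ has degree less than $b$ in $Y$.
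\end{proof}

To $\pi = \pi[a; c,t,m,n,\delta]$ we attach the element
\[
w(\pi) = X^l\, p_\epsilon^m\, H_{c,t}\; q_\delta^{\,n-(a-l)}\, (Xq_\delta - p_\delta)^{a-l} \in \BB[X],
\]
which makes sense since $a-l = \min\{a,n\}$.
Its part of highest degree in $X$ is $X^a p_\epsilon^{m+t}h_+^b q_\delta^{n+t}$.
By Lemma \ref{H} (3),
\begin{equation}\label{lead}
w(\pi) = X^aY^b\, p_\epsilon^{m_{2x+1}} q_\delta^{m_{2x-1}} + \cdots,
\end{equation}
where the dots are a combination of standard monomials whose degrees in $(X,Y)$ are less than $(a,b)$.

Put $k = l+m$.
In $w(\pi)$, the first $k$ factors are $X$ or $p_\epsilon$, which are killed by $\partial^2$.
All the other factors are killed by $\partial$.
Hence $\partial^{k+1}w(\pi) = 0$, and
\begin{equation}\label{der}
\frac{1}{k!}\,\partial^k w(\pi)
= q_\epsilon^m H_{c,t}\; q_\delta^{\,n-(a-l)} (Xq_\delta - p_\delta)^{a-l}
= H_{c,t'}\; q_\delta^{\,m+n-(a-l)} (Xq_\delta - p_\delta)^{a-l}
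= w(\pi').
\end{equation}
The second equality is Lemma \ref{H} (2) applied $m$ times if $c > 0$, and is trivial if $c = 0$.

\subsection{The highest derivative}
\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $\xi_0$ be the part of $(\phi,\eta)$ not involving any $\rho \boxtimes S_{2y+1}$ with $y \in I$.
Then $\pi(\phi,\eta) = \Theta(E_>\, p_\epsilon^{m_{2x+1}} q_\delta^{m_{2x-1}} E_<)$,
where $E_>$ and $E_<$ are standard monomials in the $e_{y,\pm}$ with $y > x$ and $y < x-1$, respectively.
Set
\[
M(\pi) = \Theta(E_>\, w(\pi)\, E_<).
\]
By \eqref{lead} and Lemma \ref{closed},
\begin{equation}\label{tri}
M(\pi) = \pi + (\text{a combination of elements $\sigma \in \FF$ with $\hgt(\sigma) < \hgt(\pi)$}).
\end{equation}
Since $\partial$ kills $E_>$ and $E_<$, Proposition \ref{model} and \eqref{der} give
\begin{equation}\label{DM}
D_x^{(k+1)}(M(\pi)) = 0, \qquad D_x^{(k)}(M(\pi)) = M(\pi').
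\end{equation}

Next, the map $\pi \mapsto (k, \pi')$ is injective on $\FF$.
Indeed, $\pi'$ determines $c$, $\delta$, $t'$, $a-l$, $m+n$ and the other summands of $(\phi,\eta)$.
Treating the cases $a \leq n$ and $a > n$ separately, one sees that
\[
m = \min\{k,\ (m+n)-(a-l)\}.
\]
From $m$ one recovers $n$, $l$, $a$ and $t$.

We now prove by induction on $\hgt(\pi)$ that $\pi$ has order $k$ and highest derivative $\pi'$.
By \eqref{tri} for $\pi'$, the representation $\pi'$ occurs in $M(\pi')$.
By \eqref{DM} and Lemma \ref{highest},
some $\sigma$ occurring in $M(\pi)$ has order $k$ and highest derivative $\pi'$.
Suppose that $\sigma \not= \pi$.
Then $\sigma \in \FF$ and $\hgt(\sigma) < \hgt(\pi)$ by \eqref{tri}.
By the induction hypothesis, the above map sends $\sigma$ to $(k,\pi')$, which contradicts its injectivity.
Hence $\sigma = \pi$.

Applied to $\pi_0$, this shows that $D_x^{(m)}(\pi_0) = \pi[0; c,t',0,m+n,\delta]$.
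So $(\rho|\cdot|^{-x})^{a-l} \rtimes D_x^{(m)}(\pi_0)$ is a nonzero submodule of the standard module of $\pi'$,
and its only irreducible subrepresentation is $\pi'$.
\end{proof}

\subsection{The $A$-packets}
\begin{proof}[Proof of Theorem \ref{main} (2) and (3)]
The data in (2) satisfy the sign condition of \S \ref{s.moe},
since the copies of $\rho \boxtimes S_{2x} \boxtimes S_2$ contribute $(-1)^{ct}$,
which is the product of the signs removed from $\phi$.
We will show that $\pi(\psi, \ub{l}, \ub{\eta}, \eta_0) = M(\pi_0)$.

For $b_i = 1$, put $w_i(y) = e_{y,\eta_i}$.
For $b_i = 2$, put $w_i(y) = g_i(y+1,y)$, where
\[
g_i(z,y) =
\begin{cases}
e_{z,-\eta_i}\, e_{y,\eta_i} & \text{if $t = 1$}, \\
\Delta_{zy} - e_{z,+}e_{y,+} - e_{z,-}e_{y,-} & \text{if $t = 0$}.
\end{cases}
\]
Take $\psi_\gg$ as in (M3).
Use (M1) if $t = 1$, and use (M2) repeatedly, followed by (M1), if $t = 0$.
This gives
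\[
\pi(\psi_\gg, \ub{l}, \ub{\eta}, \eta_0) = \Theta\big(w_r(B_r+T_r) \cdots w_1(B_1+T_1)\big),
\]
where $\Theta$ is formed with the raised $\xi_0$.
The operators for supercuspidals other than $\rho$ commute with all $D_y$ and with induction by $\rho$-segments.
By Theorem \ref{temp} (2) for those supercuspidals, they simply restore $\xi_0$.

By Proposition \ref{model}, we may carry out the rest of (M3) with the derivations $\partial_y$.
We have $\partial_y w_i(y) = w_i(y-1)$ if $b_i = 1$, and
\[
\partial_{y+1}\partial_y w_i(y) = \partial_{y+1}\, g_i(y+1,y-1) = w_i(y-1) \qquad \text{if $b_i = 2$}.
\]
Lowering the $i$-th factor involves only those $\partial_y$ with $B_i < y \leq A_i+T_i$,
and they kill all the other factors.
For $j > i$, this is because $w_j(B_j+T_j)$ has larger indices.
For $j < i$, the factor is already $w_j(B_j)$.
Its indices are at most $B_i$, except possibly for the index $x$ of $g_j(x,x-1)$.
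But this element is $h_+$ or $p_{\mp}q_\pm$, so it is killed by $\partial_x$.
Therefore
\[
\pi(\psi, \ub{l}, \ub{\eta}, \eta_0)
= \Theta\big(w_r(B_r) \cdots w_1(B_1)\big)
= \Theta\big(E_>\, p_\epsilon^m\, H\, q_\delta^n\, E_<\big),
\]
where $H$ is the product of the $c$ factors with $b_i = 2$.
If $t = 0$, then $H = h_+^c = H_{c,0}$.
If $t = 1$, then $H$ is the alternating product $\cdots (p_\delta q_{-\delta})(p_{-\delta}q_\delta)$.
Since $(p_{\mp}q_{\pm})^2 = 0$ by \eqref{rel},
this equals $h_-^{c-1}p_{-\delta}q_\delta$, which is $H_{c,1}$ by \eqref{H1}.

Thus $\pi(\psi, \ub{l}, \ub{\eta}, \eta_0) = M(\pi_0)$.
The left-hand side is zero or an irreducible member of $\Pi_\psi$,
and $\pi_0$ occurs on the right-hand side by \eqref{tri}.
This proves (2).
Assertion (3) is (2) applied to $D_x^{(m)}(\pi_0) = \pi[0; c,t',0,m+n,\delta]$.
\end{proof}

\end{document}
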